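\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sd}{{\mathsf d}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The $C_0$ Sum Rule with Divergent Terms]{The $C_0$ Sum Rule When the
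Szeg\H{o} Integral and the Eigenvalue Sum Both Diverge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon and Zlato\v{s} proved Case's sum rule $Z=A_0+\calE_0$ for Jacobi matrices
when two of its three terms are finite. We prove a version in which none of them
need be finite. We truncate $Z$ using only the part of the spectral measure on
$[-2,2]$, truncate $\calE_0$ using only the remaining part, and bound the defect
in the truncated rule. The defect is bounded for every $O(n^{-1})$ perturbation
of the free matrix and tends to zero for every $o(n^{-1})$ perturbation. The
spectral growth condition that gives boundedness is optimal. We also show that
the two-out-of-three theorem holds with a weight $n^s$ for all $-1\le s<1$, and
fails for $s\ge1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $J$ be a bounded half-line Jacobi matrix with diagonal entries $b_n$ and
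off-diagonal entries $a_n>0$, $n\ge1$, and let $\nu$ be the spectral measure of
$\delta_1$. Write $J_0$ for the case $a_n\equiv1$, $b_n\equiv0$. We identify a
real $x$ with $\abs x>2$ with the point $z\in(-1,1)$ such that $x=z+z^{-1}$, and
put $\kappa(x)=-\ln\abs z$. On $[-2,2]$ we put $\kappa=0$. Our subject is the
$C_0$ sum rule
\begin{equation}\label{C0}
Z(J)=A_0(J)+\calE_0(J),
\end{equation}
in which
\begin{gather*}
Z(J)=\frac1{2\pi}\int_{-2}^2\ln\biggl(\frac{\sqrt{4-x^2}}
{2\pi\,d\nu_{\mathrm{ac}}/dx}\biggr)\frac{dx}{\sqrt{4-x^2}},\\
A_0(J)=-\lim_{n\to\infty}\sum_{k=1}^n\ln a_k,\qquad
\calE_0(J)=\sum_{x\in\sigma(J)\setminus[-2,2]}\kappa(x).
\end{gather*}

The rule is due to Case \cite{Case} when $J-J_0$ has finite rank and to
Killip--Simon \cite{KS} when it is trace class. Peherstorfer--Yuditskii \cite{PY}
obtained it when $Z(J)$ and $\calE_0(J)$ are finite. Simon--Zlato\v{s} \cite{SZ}
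showed that if $\sigma_\ess(J)=[-2,2]$, the limit $A_0(J)$ exists, and two of the
three terms are finite, then so is the third and \eqref{C0} holds. Later work
replaced the interval by finite gap sets \cite{CSZ}, Parreau--Widom sets
\cite{Ch}, and general regular sets \cite{AZ}.

These theorems give no formula when $Z(J)=\calE_0(J)=\infty$, and
Alpan--Zinchenko \cite{AZ} show by examples that this case is truly
indeterminate. It is not an exotic case. It occurs whenever $a_n\equiv1$,
$0\le b_n\to0$, and $\sum b_n=\infty$ \cite[Section~6]{SZ}. We will show that
\eqref{C0} survives here as a statement about how the three terms diverge.

Write $\nu=\nu_\inn+\nu_\out$, where $\nu_\inn$ is the restriction of $\nu$ to
$[-2,2]$. \emph{Throughout, we assume only that $J$ is bounded and that
$\nu_\inn$ has infinite support.} In particular, $\nu_\out$ need not be discrete.
Let $m_0=\nu([-2,2])$. Let $\alpha_j\in(-1,1)$, $j\ge0$, be the Verblunsky
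coefficients of the even probability measure on the unit circle that
$x=2\cos\theta$ maps to $\nu_\inn/m_0$. For real $t$, let $\tau_0(t)=1$ and
\begin{equation}\label{tau}
\tau_k(t)=\frac1{k!}\int\prod_{i=1}^k\abs{z_i}^{-2t}
\prod_{i<j}\biggl(\frac{z_i-z_j}{1-z_iz_j}\biggr)^2d\nu_\out^{\otimes k},
\qquad \tau(t)=\sum_{k\ge0}\tau_k(t).
\end{equation}
For $n\ge0$, the truncations of the three terms are
\begin{gather*}
\sZ_n=-\tfrac12\ln(2m_0)-\tfrac12\sum_{j=0}^{2n-1}\ln(1-\alpha_j^2),\\
\sA_n=-\sum_{k=1}^n\ln a_k,\qquad
\sE_n=\tfrac12\ln\frac{\tau(n)}{\tau(n-1)}.
\end{gather*}
Thus $\sZ_n$ depends only on $\nu_\inn$, and $\sE_n$ only on $\nu_\out$. We will
see that $\sZ_n\uparrow Z(J)$ and $\sE_n\uparrow\calE_0(J)$. Put
\[
\sd_n=\sZ_n-\sA_n-\sE_n,\qquad \sS_n=\sZ_n+\sE_n.
\]
To measure the defect $\sd_n$, we use
\begin{gather*}
h_n=\ln\frac{n+3}{m_0}+\sum_{j=0}^{2n-1}\ln\frac{1+\abs{\alpha_j}}{1-\abs{\alpha_j}},
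\qquad N(t)=\frac1{\tau(t)}\sum_{k\ge1}k\,\tau_k(t),\\
R_n(L)=h_n\biggl(1+N(Ln)+\frac{h_n}{\ln L}\biggr).
\end{gather*}
Our main result has no finiteness hypothesis.

\begin{main}\label{T1}
There is an absolute constant $C$ such that for all $n\ge1$ and $L\ge4$,
\begin{equation}\label{mean}
\biggl|\sum_{k=0}^n\sd_k\biggr|\le CR_n(L),
\end{equation}
and for all integers $1\le t\le n/2$,
\begin{equation}\label{point}
\abs{\sd_n}\le \sS_{n+2t}-\sS_{n-2t}+\frac{CR_{2n}(L)}t+\eta_n.
\end{equation}
Here $\eta_n$ is a bounded sequence depending only on $J$, and $\eta_n\to0$ if
$J-J_0$ is compact.
\end{main}

The quantities $h_n^2/n$ and $N(n)^2/n$ are controlled by the recent
\emph{increments} of $\sZ_n$ and $\sE_n$, respectively (Lemma~\ref{L2.2}). So the
defect can be small although all three terms are large.

\begin{main}\label{T2}
{\rm(a)} If $\sS_{2n}-\sS_n$ is bounded, then $\sZ_n=\sA_n+\sE_n+O(1)$.

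{\rm(b)} Let $J-J_0$ be compact. Suppose $\sS_m-\sS_n\to0$ as $n\to\infty$ with
$m/n\to1$, and one of $\sZ_{2n}-\sZ_n$, $\sE_{2n}-\sE_n$ tends to zero. Then
$\sZ_n=\sA_n+\sE_n+o(1)$.

{\rm(c)} Suppose $\sS_n\to\infty$, $\sS_n=O(n)$, and $\sS_m/\sS_n\to1$ as
$n\to\infty$ with $m/n\to1$. If $\sE_n=o(\sS_n)$, then $\sA_n\sim\sZ_n$. If
$\sZ_n=o(\sS_n)$, then $\sA_n\sim-\sE_n$.
\end{main}

The next theorem shows that (a) covers all Coulomb perturbations, the borderline
class studied in \cite{SZ,Zl}, and that its hypothesis cannot be relaxed.

\begin{main}\label{T3}
{\rm(a)} If $\abs{a_n-1}+\abs{b_n}=O(n^{-1})$, then $\sS_{2n}-\sS_n$ and $\sd_n$
are bounded. If $\abs{a_n-1}+\abs{b_n}=o(n^{-1})$, both tend to zero.

{\rm(b)} For every positive sequence $\phi_n\to\infty$, there is a $J$ with
$\sigma_\ess(J)=[-2,2]$, $\calE_0(J)<\infty$, $\sS_n=O(\phi_n)$, and
$\limsup\sd_n=\infty$.
\end{main}

{\it Remarks.} 1. If $a_n=1$ and $b_n=1/(n\ln(n+1))$, then
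$Z(J)=\calE_0(J)=\infty$, and yet $\sZ_n-\sE_n\to0=A_0(J)$.

\smallskip
2. The failure in (b) is not caused by our choice of truncations. In the example,
adding mass points with $\calE_0<\infty$ to $\nu_\inn$ changes the norms of the
monic orthogonal polynomials by an unbounded factor.

\smallskip
Theorem~\ref{T1} also places the theorem of Simon--Zlato\v{s} in a one-parameter
family. Let $\zeta_k=\sZ_k-\sZ_{k-1}\ge0$ and $e_k=\sE_k-\sE_{k-1}\ge0$. When
$\calE_0(J)<\infty$, list the eigenvalues outside $[-2,2]$ as
$E_j=z_j+z_j^{-1}$, and put $\kappa_j=\kappa(E_j)$, $\mu_j=\nu(\{E_j\})$, and
\[
\ell_j=\ln\frac1{\mu_j}+\sum_{k\ne j}g_{jk},\qquad
g_{jk}=\ln\biggl|\frac{1-z_jz_k}{z_j-z_k}\biggr|.
\]

\begin{main}\label{T4}
Let $-1\le s<1$. Any two of the following imply the third:
\begin{enumerate}
\item[(i)] $\sum_{k\ge1}k^s\zeta_k<\infty$;
\item[(ii)] $\sum_{k\ge1}k^se_k<\infty$;
\item[(iii)] the Ces\`aro means $\sum_{k=1}^n(1-\frac k{n+1})k^s\ln a_k$ are
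bounded.
\end{enumerate}
In that case the means converge, and for $s=0$ their limit is $\calE_0(J)-Z(J)$.
For $0<s<1$, condition {\rm(ii)} holds if and only if $\calE_0(J)<\infty$ and
\begin{equation}\label{WB}
\sum_j\kappa_j^{1-s}\ell_j^s<\infty.
\end{equation}
\end{main}

{\it Remarks.} 1. The case $s=0$ contains \cite[Theorem~1]{SZ}. Negative $s$
compares rates of divergence, and positive $s$ compares rates of convergence. For
$s\ge0$, (i) says that $\sum k^s\alpha_k^2<\infty$.

\smallskip
2. The theorem is false for $s\ge1$, and for $s>0$ the Ces\`aro means cannot be
replaced by partial sums; see Section~\ref{s5}. For $s<-1$, (ii) always holds.

\smallskip
3. We do not evaluate $\sZ_n$. It is the value of Szeg\H{o}'s extremal problem on
the circle, whose rate of divergence is studied in \cite{BKS}.

\smallskip
Some earlier work goes past the finite case in other ways.
M\'at\'e--Nevai--Totik \cite{MNT} compare two measures outside the Szeg\H{o}
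class that differ by a well-behaved factor. Damanik--Simon \cite{DS} construct a
Jost function when $J-J_0$ is Hilbert--Schmidt and $\sum\ln a_n$ and $\sum b_n$
converge. This permits $Z(J)=\calE_0(J)=\infty$ but keeps $A_0(J)$ finite.
Ryckman \cite{Ry} treats the weight $n$, for which there are only finitely many
eigenvalues.

Our method is to write a ratio of Hankel determinants as a Fredholm determinant
and compare it with $\tau$ by the min-max principle. For finitely many mass
points, \eqref{tau} is the classical multisoliton determinant of Kay--Moses
\cite{KM} and Hirota \cite{Hi}. Section~\ref{s2} studies the truncations.
Section~\ref{s3} proves \eqref{mean}, and Section~\ref{s4} proves \eqref{point}
and Theorem~\ref{T2}. Theorem~\ref{T4} is proved in Section~\ref{s5} and
Theorem~\ref{T3} in Section~\ref{s6}.

Constants $C$ are absolute in Lemmas~\ref{L2.1} and \ref{L3.1},
Theorem~\ref{T3.2}, and the proof of \eqref{point}. Elsewhere they may depend on
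$J$ and on exponents. Dependence on $L$ is always shown.

\section{The Two Truncations}\label{s2}

Let $d\rho=\pi^{-1}(4-x^2)^{-1/2}dx$ on $[-2,2]$, and let $\calP_n$ be the
polynomials of degree at most $n$. We use three standard facts from
\cite[Sections~1.7, 2.3, and 13.1]{OPUC}.

First, if $w\,d\rho$ is the absolutely continuous part of $\nu_\inn$, the
Szeg\H{o}--Verblunsky theorem says that
$\int\ln w\,d\rho=\ln m_0+\sum_j\ln(1-\alpha_j^2)$. Since
$Z(J)=-\frac12\int\ln(2w)\,d\rho$, we get $\sZ_n\uparrow Z(J)$.

Second, with $\alpha_{-1}=-1$, the monic orthogonal polynomials of $\nu_\inn$
obey
\begin{equation}\label{norm}
\|P_k^\inn\|_{\nu_\inn}^2=\frac{e^{-2\sZ_k}}{1-\alpha_{2k-1}}.
\end{equation}

Third, if $\varphi_j$ are the orthonormal polynomials on the circle, then
$\abs{\varphi_{2n}}^{-2}d\theta/2\pi$ has the same moments through order $2n$ as
the measure of orthogonality. The Szeg\H{o} recursion gives
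$\abs{\varphi_{j+1}/\varphi_j}^{\pm2}\le(1+\abs{\alpha_j})/(1-\abs{\alpha_j})$
on the circle. Hence
\begin{equation}\label{BS}
e^{-h_n}\|p\|_\rho^2\le\|p\|_{\nu_\inn}^2\le e^{h_n}\|p\|_\rho^2,
\qquad p\in\calP_n.
\end{equation}

We turn to $\nu_\out$. Let $v(z)=\sqrt{1-z^2}$, and let $H^2$ be the Hardy space
of the disk, so $\abs{v(z)f(z)}\le\|f\|$ for $f\in H^2$ and real $z$. Define
$V_t:H^2\to L^2(\nu_\out)$ by $V_tf=e^{t\kappa}vf$. The operator $K_t=V_tV_t^*$
has kernel
\[
\abs{zz'}^{-t}\,\frac{v(z)v(z')}{1-zz'}
\]
and trace $\int e^{2t\kappa}d\nu_\out$. The Fredholm expansion and Cauchy's
determinant formula give $\det(1+\lambda K_t)=\sum_k\lambda^k\tau_k(t)$. Put
$\psi(\lambda)=\lambda/(1+\lambda)$ and, for Borel sets $B$,
\[
F(t)=\tfrac12\ln\tau(t),\qquad q_t(B)=\Tr\bigl(\chi_B\,\psi(K_t)\bigr).
\]
Then $q_t$ is a positive measure of total mass $N(t)$, and
$F'(t)=\int\kappa\,dq_t$. For $t\le0$ we have $\Tr K_t\le1$, so
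$0\le F(t)\le\frac12$ and $N(t)\le1$.

\begin{lemma}\label{L2.1}
{\rm(i)} $F$ is convex and nondecreasing, and $\sE_n\uparrow\calE_0(J)$.

{\rm(ii)} $N$ is nondecreasing, and $q_{t+1}\ge q_t$ for all $t$.

{\rm(iii)} $q_t(\{\kappa\le\theta\})\le C(1+t\theta)$ for $t,\theta\ge0$.
\end{lemma}

\begin{proof}
(i) $\tau$ is a positive combination of nondecreasing exponentials. This gives
the first claim, and $\sE_n=F(n)-F(n-1)$ increases to $\lim F(t)/t$. Given
distinct $x_1,\dots,x_k\in\sigma(J)\setminus[-2,2]$, restrict the integral in
\eqref{tau} to small disjoint neighborhoods of these points. This shows that the
limit is at least $\sum\kappa(x_i)$. Conversely, the integrand vanishes unless
the $z_i$ are distinct, so $\tau(t)\le e^{2t\calE_0(J)}\tau(0)$ for $t>0$.

(ii) $V_t^*V_t$ increases with $t$, and $N(t)=\Tr\psi(V_t^*V_t)$. Let $U$ be
multiplication by the sign of $z$. Since
$[y(1-y)]^{-1}=y^{-1}+(1-y)^{-1}$, the operator $UK_{t+1}U-K_t$ is positive of
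rank at most one. Now use that $\psi$ is operator monotone and that $U$ commutes
with $\chi_B$.

(iii) Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of
$\chi_BK_t\chi_B$, which are also those of $V_t^*\chi_BV_t$. Jensen's inequality
in an eigenbasis of $\chi_BK_t\chi_B$ gives $q_t(B)\le\sum\psi(\lambda_i)$. For
$B=\{t\kappa\le1\}$ this is at most $\sum\lambda_i\le e^2$.

For $B=\{\theta<\kappa\le2\theta\}$, let $c=e^{-2\theta}$ and
$b(z)=(c-z^2)/(1-cz^2)$. On $B$ we have $\abs b\le c/(1+c+c^2)\le\frac13$. The
space $b^iH^2$ has codimension $2i$, so min-max gives
$\lambda_{2i+1}\le9^{-i}e^{4t\theta}$. Thus $q_t(B)\le C(1+t\theta)$. Summing over
dyadic values of $\theta\ge1/t$ finishes the proof.
\end{proof}

Since $\kappa$ is bounded on $\sigma(J)$, (iii) implies
\begin{equation}\label{lin}
\sE_n\le F'(n)\le CN(n)=O(n).
\end{equation}
For real $\sigma$, define
\[
X_\sigma(n)=1+\sum_{k=1}^nk^\sigma e_k,\qquad
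Y_\sigma(n)=1+\sum_{k=1}^nk^\sigma\zeta_k.
\]

\begin{lemma}\label{L2.2}
Let $0\le\sigma<1$ and $n\ge1$. Then
\[
(1+N(n))^2\le Cn^{1-\sigma}X_\sigma(2n).
\]
If $\sZ_k=O(k)$, then also $h_n^2\le Cn^{1-\sigma}Y_\sigma(n)$.
\end{lemma}

\begin{proof}
The measures $\bar q_k=\int_{k-1}^kq_t\,dt$, $k\ge0$, increase with $k$. They
obey $\int\kappa\,d\bar q_k=\sE_k$ and
$\bar q_k(\{\kappa\le\theta\})\le C(1+k\theta)$. Since
$N(n)\le\bar q_{2n}(\bbR)$, it suffices to prove $\bar q_n(\bbR)\le C\beta$,
where $\beta^2=n^{1-\sigma}X_\sigma(n)$.

The set $\{\kappa\le\beta/n\}$ contributes at most $C\beta$. For
$B=\{\theta<\kappa\le2\theta\}$, $y>0$, and $j=\min(n,\lfloor y\rfloor)$,
\[
\bar q_n(B)\le\bar q_j(B)+\frac1\theta\sum_{j<k\le n}e_k
\le C(1+y\theta)+\frac{X_\sigma(n)}{\theta y^\sigma}.
\]
Take $\theta=2^l\beta/n$ and $y=n2^{-2l/(1+\sigma)}$, $l\ge0$. The right side is
then at most $C+C\beta2^{-l(1-\sigma)/(1+\sigma)}$. Only
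$C\ln(n+1)\le C'\beta$ of these sets meet $\sigma(J)$, so the sum over $l$ is at
most $C\beta$.

For the second claim, $\ln\frac{1+a}{1-a}\le2a-\ln(1-a^2)$ and
$\abs{\alpha_{2k-2}}+\abs{\alpha_{2k-1}}\le2\sqrt{\zeta_k}$ give
\[
h_n\le\ln\frac{n+3}{m_0}+2\sum_{k=1}^n\zeta_k+4\sum_{k=1}^n\sqrt{\zeta_k}.
\]
The square of the last sum is at most $Cn^{1-\sigma}Y_\sigma(n)$ by
Cauchy--Schwarz. The square of the first sum is at most
$2\sum_{k\le n}(\sZ_k-\sZ_0)\zeta_k\le C\sum_{k\le n}k\zeta_k$, which obeys the
same bound.
\end{proof}

\section{The Averaged Sum Rule}\label{s3}

Let $G_{n,t}$ be the operator on $(\calP_n,\|\cdot\|_\rho)$ with quadratic form
$\int\abs p^2e^{2t\kappa}d\nu_\out$. We will use two facts about positive trace
class operators. One is $\det(1+A+B)\le\det(1+A)\det(1+B)$. The other is that
$u\mapsto\ln\det(1+e^uA)$ is convex with derivative $\Tr\psi(e^uA)$, so
\begin{equation}\label{conv}
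\ln\det(1+A)\le\ln\det(1+e^{-u}A)+u\Tr\psi(A),\qquad u\ge0.
\end{equation}

\begin{lemma}\label{L3.1}
Let $n\ge1$, $h\ge\ln(n+3)$, $L\ge4$, and $\abs t\le n$. Then
\begin{align}
\ln\det(1+e^{-h}G_{n,0})&\ge2F(n)-Ch(1+N(n)),\label{low}\\
\ln\det(1+e^hG_{n,t})&\le2F(n+t)+Ch\Bigl(1+N(Ln)+\frac h{\ln L}\Bigr).\label{up}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{low}]
Write $[f]=\langle f,\cdot\,\rangle f$ on $L^2(\nu_\out)$. The functions $1$ and
$(z^k+z^{-k})/\sqrt2$, $1\le k\le n$, are an orthonormal basis of $\calP_n$. So
$G_{n,0}$ has the same nonzero eigenvalues as
$Q=[1]+\frac12\sum_{k=1}^n[z^k+z^{-k}]$. Since
$[vz^{-k}]\le2[v(z^k+z^{-k})]+2[vz^k]$,
\[
U^nK_nU^n=\sum_{k\ge-n}[vz^k]\le4vQv+3K_0.
\]
Now $\abs v\le1$ and $\Tr K_0\le1$, so
\[
\ln\det(1+\tfrac14e^{-h}K_n)\le\ln\det(1+e^{-h}G_{n,0})+1.
\]
By \eqref{conv}, the left side is at least $2F(n)-(h+\ln4)N(n)$.
\end{proof}

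\begin{proof}[Proof of \eqref{up}]
We may assume $L\le e^h$, because the case $L=e^h$ implies the bound for larger
$L$. Let $\theta=3h/(Ln)$. Write $G_{n,t}=G'+G''$, where $G'$ comes from
$\{\kappa>\theta\}$ and $G''$ from $\{\kappa\le\theta\}$. We bound the two
determinants separately.

For $p\in\calP_n$, the function $f(z)=z^np(z+z^{-1})$ lies in $H^2$ and
$\|f\|=\|p\|_\rho$. Where $\kappa>\theta$, we have
$v^{-2}\le1+(2\theta)^{-1}\le e^{2h}$. Therefore
\[
e^h\langle p,G'p\rangle\le e^{3h}\langle f,Bf\rangle,\qquad
B=V_{n+t}^*\chi_{\{\kappa>\theta\}}V_{n+t}.
\]
Clearly $B\le V_{n+t}^*V_{n+t}$. Also $e^{3h}B\le V_{Ln}^*V_{Ln}$, because
$2(L-2)n\theta\ge3h$. By min-max and \eqref{conv},
\begin{equation}\label{far}
\ln\det(1+e^hG')\le\ln\det(1+e^{3h}B)\le2F(n+t)+3hN(Ln).
\end{equation}

Next, let $\|p\|_\rho=1$. For complex $\xi$,
\[
\abs{p(2\cos\xi)}\le\sqrt{2n+1}\,e^{n\abs{\Ima\xi}}\le e^{h+n\abs{\Ima\xi}}.
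\]
The points with $0<\kappa\le\theta$ are given by $\xi=i\kappa$ and
$\xi=\pi+i\kappa$. Since $n\theta\le h$, all eigenvalues $\lambda_i$ of $e^hG''$
are at most $e^{7h}$.

Let $k\ge k_0=\lceil9h/\ln L\rceil$. Then
\[
\frac{en\theta}{2k}\le\frac{e\ln L}{6L}\le\frac1{3\sqrt L}.
\]
The multiples of $(x^2-4)^k$ have codimension at most $2k$ in $\calP_n$. For such
a $p$, the function $p(2\cos\xi)$ vanishes to order $2k$ at $0$ and $\pi$. The
Schwarz lemma in the disks of radius $2k/n$ about these points gives
$\abs p\le e^h(en\theta/2k)^{2k}$ where $0<\kappa\le\theta$. Hence
\[
\lambda_{2k+1}\le e^{5h}(3\sqrt L)^{-4k}\le3^{-4k}.
\]
It follows that $\ln\det(1+e^hG'')\le16k_0h+1$. With \eqref{far}, this proves
\eqref{up}.
\end{proof}

For a measure $\mu$, let $D_n(\mu)=\det(\int x^{i+j}d\mu)_{i,j=0}^n$. This is the
product of the squared norms of the monic orthogonal polynomials of degrees
$0,\dots,n$. In particular, $\frac12\ln D_n(\nu)=-\sum_{k=0}^n\sA_k$. Define
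\[
\Phi_n(t)=\tfrac12\ln D_n(e^{2t\kappa}\nu)+\sum_{k=0}^n\sZ_k.
\]
Then $\sum_{k=0}^n\sd_k=\Phi_n(0)-F(n)+F(-1)$, so \eqref{mean} is the case $t=0$
of the next theorem.

\begin{theorem}\label{T3.2}
For $n\ge1$, $L\ge4$, and $\abs t\le n$,
\[
\Phi_n(0)\ge F(n)-CR_n(L),\qquad \Phi_n(t)\le F(n+t)+CR_n(L).
\]
\end{theorem}

\begin{proof}
The ratio $D_n(e^{2t\kappa}\nu)/D_n(\nu_\inn)$ equals $\prod(1+\lambda_i)$, where
the $\lambda_i$ are the eigenvalues of the form
$\int\abs p^2e^{2t\kappa}d\nu_\out$ on $(\calP_n,\|\cdot\|_{\nu_\inn})$. By
\eqref{BS} and min-max, it lies between the numbers
$\det(1+e^{\pm h_n}G_{n,t})$. By \eqref{norm},
\[
\biggl|\tfrac12\ln D_n(\nu_\inn)+\sum_{k=0}^n\sZ_k\biggr|\le h_n.
\]
Now apply Lemma~\ref{L3.1} with $h=h_n$.
\end{proof}

The same lemma lets us verify the growth hypothesis in Lemma~\ref{L2.2}.

\begin{corollary}\label{C3.3}
If $\sE_n=o(n)$ and $\sum_{k=0}^n\sA_k\le Cn^2$, then $\sZ_n=O(n)$.
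\end{corollary}

\begin{proof}
We have $F(n)=o(n^2)$, and $N(n)=o(n)$ by Lemma~\ref{L2.2} with $\sigma=0$. Fix
$M>0$ and let $\veps=e^{-Mn}$. Use \eqref{up} with $h=Mn$, and let $n\to\infty$
and then $L\to\infty$. This gives $\ln\det(1+\veps^{-1}G_{n,0})=o(n^2)$. Since
\[
D_n(\nu)\le D_n(\nu+\veps\rho)\le
D_n(\nu_\inn+\veps\rho)\det(1+\veps^{-1}G_{n,0}),
\]
we get $\ln D_n(\nu_\inn+\veps\rho)\ge-Cn^2$ for large $n$, with $C$ independent
of $M$.

Let $n=2k$, and suppose $\|P_k^\inn\|_{\nu_\inn}^2\le\veps$. On $[-2,2]$,
$\abs{P_k^\inn}\le4^k$. The monic trial polynomials $x^j$ for $j<k$ and
$x^{j-k}P_k^\inn$ for $k\le j\le n$ then give
\[
D_n(\nu_\inn+\veps\rho)\le(2\cdot16^n)^{n+1}\veps^{k+1}.
\]
If $M$ was chosen large, this is impossible for large $k$. So, by \eqref{norm},
$e^{-2Mk}<\|P_k^\inn\|_{\nu_\inn}^2\le2e^{-2\sZ_{k-1}}$ for large $k$.
\end{proof}

\section{The Sum Rule at a Single $n$}\label{s4}

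To remove the average, we show that $\sd_n$ cannot increase quickly. Let
\[
\sT_n=\sum_{k=1}^{n+1}\langle\delta_k,\kappa(J)\delta_k\rangle.
\]
For $0\le j<k$, let $P$ be the projection onto the sites $j+2,\dots,k+1$, and let
$\tilde J=J_0+P(J-J_0)P$. This is a Jacobi matrix. We take three facts from
\cite{KS}, which play the same role in \cite[Section~4]{SZ}: \eqref{C0} holds for
finite rank perturbations of $J_0$; always $Z\ge-\frac12\ln2$; and $Z$ is lower
semicontinuous under norm convergence, with $Z(J_0)=0$.

\begin{lemma}\label{L4.1}
There is a bounded nonincreasing sequence $\veps_j\ge0$, which tends to zero if
$J-J_0$ is compact, such that for all $k>j$,
\begin{gather}
\abs{\sT_k-\sT_j-\calE_0(\tilde J)}\le\veps_j,\label{block}\\
\sT_k+\sA_k\ge\sT_j+\sA_j-\veps_j.\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
Since $\kappa(J_0)=0$,
\[
\calE_0(\tilde J)-(\sT_k-\sT_j)=\Tr P[\kappa(\tilde J)-\kappa(J)]P
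+\Tr P^\perp[\kappa(\tilde J)-\kappa(J_0)]P^\perp.
\]
Both terms have the form $\Tr\Pi[\kappa(B)-\kappa(B')]\Pi$, where
$\Pi B\Pi=\Pi B'\Pi$, and where $\Pi B\Pi^\perp$ and $\Pi B'\Pi^\perp$ have rank
at most two. For $y=\Ima w\ne0$, the compression of each resolvent differs from
$(w-\Pi B\Pi)^{-1}\Pi$ by rank at most two. So
\[
\Delta(w)=\Pi[(w-B)^{-1}-(w-B')^{-1}]\Pi
\]
has rank at most four. Its norm is at most $C\min(\abs y^{-1},y^{-2})$.

Continue $\kappa$ analytically to the half-planes $\pm\Rea w>2$. On their
oriented boundary $\Gamma$, we have $\abs{\kappa(w)}\le C\abs y^{1/2}$, and
Cauchy's formula gives
\[
\kappa(x)=\frac1{2\pi i}\int_\Gamma\kappa(w)
\Bigl(\frac1{w-x}-\frac1w\Bigr)dw,\qquad x\in\bbR.
\]
Thus each of the two traces is at most
$C\int_\Gamma\abs y^{1/2}\|\Delta(w)\|\,\abs{dw}$ in absolute value, and this is
bounded uniformly in $j$ and $k$.

Let $J-J_0$ be compact. As $j\to\infty$, both $\|\tilde J-J_0\|$ and
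$\|P[(w-J)^{-1}-(w-J_0)^{-1}]P\|$ tend to zero uniformly in $k$. Hence so does
$\|\Delta(w)\|$, and dominated convergence completes the proof of \eqref{block}.

By \eqref{C0} for $\tilde J$, we have
$\calE_0(\tilde J)+\sA_k-\sA_j=Z(\tilde J)-\ln a_{j+1}$. The right side is
bounded below, and in the compact case it is at least $-o(1)$, uniformly in $k$.
After enlarging $\veps_j$, we get \eqref{mono}.
\end{proof}

\begin{proof}[Proof of \eqref{point}]
By Heine's multiple integral formula for $D_n$, the function $\Phi_k$ is convex.
Differentiating the Gram determinant in the basis of orthonormal polynomials of
$\nu$ gives $\Phi_k'(0)=\sT_k$. So $\sT_k$ lies between the difference quotients
of $\Phi_k$ on $[-t,0]$ and $[0,t]$. By Theorem~\ref{T3.2}, for integers
$1\le t\le k$,
\begin{equation}\label{TE}
\sE_{k-t}-\frac{CR_k(L)}t\le\sT_k\le\sE_{k+t}+\frac{CR_k(L)}t.
\end{equation}
Note that $R_k(L)$ increases with $k$. Let $\eta_n=\veps_{\lfloor n/2\rfloor}$.
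For $n-t\le j\le k\le n+t$, \eqref{mono} and \eqref{TE} give
\begin{align*}
\sd_k-\sd_j&\le\sZ_k-\sZ_j+\sT_k-\sT_j+\eta_n\\
&\le\sS_{n+2t}-\sS_{n-2t}+\frac{CR_{2n}(L)}t+\eta_n.
\end{align*}
To bound $\sd_n$ above, take $k=n$ and average over $n-t<j\le n$. To bound it
below, take $j=n$ and average over $n<k\le n+t$. By \eqref{mean}, both averages
of $\sd$ are at most $CR_{2n}(L)/t$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In all three cases $\sZ_n=O(n)$, so Lemma~\ref{L2.2} applies in full.

(a) Summing over dyadic blocks gives $X_{1/2}(n)+Y_{1/2}(n)=O(n^{1/2})$. So
$h_n^2$ and $N(n)^2$ are $O(n)$. Use \eqref{point} with $L=4$ and
$t=\lfloor n/4\rfloor$.

(b) The hypothesis implies that of (a), and now one of $h_n^2$, $N(n)^2$ is
$o(n)$. Hence $\limsup R_{2n}(L)/n\le C/\ln L$. Use \eqref{point} with
$t=\lfloor\veps n\rfloor$, and let $n\to\infty$, then $L\to\infty$, and then
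$\veps\downarrow0$.

(c) The hypothesis implies $\sS_{2n}=O(\sS_n)$. By Lemma~\ref{L2.2} with
$\sigma=0$, both $h_n^2$ and $N(n)^2$ are $O(n\sS_n)$, and one of them is
$o(n\sS_n)$. Divide \eqref{point} by $\sS_n$ and argue as in (b) to get
$\sd_n=o(\sS_n)$.
\end{proof}

\section{Weighted Sum Rules and a Weighted Eigenvalue Condition}\label{s5}

\begin{proof}[Proof of Theorem~\ref{T4}, except for \eqref{WB}]
Let $\omega_k=k^s(1-\frac k{n+1})_+$. If $x_k=r_k-2r_{k-1}+r_{k-2}$ with
$r_{-1}=0$, then
\begin{equation}\label{parts}
\sum_{k=1}^n\omega_kx_k=(\omega_2-2\omega_1)r_0
+\sum_{k=1}^n(\omega_k-2\omega_{k+1}+\omega_{k+2})r_k.
\end{equation}
For any real $s$, the coefficient of $r_k$ is $O(k^{s-2})$ for $1\le k<n$ and
$O(n^{s-1})$ for $k=n$. We take $r_k=\sum_{j=0}^k\sd_j$, so that
$x_k=\zeta_k+\ln a_k-e_k$.

Suppose for now that $\sZ_n=O(n)$. Fix $\sigma$ with $\max(s,0)<\sigma<1$. By
Lemma~\ref{L2.2} and an interchange of sums,
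\[
\sum_{k=1}^nk^{s-2}h_k^2+n^{s-1}h_n^2\le CY_s(n).
\]
For integer $L$, the same expression with $1+N(Lk)$ in place of $h_k$ is at most
$C_LX_s(2Ln)$. By \eqref{mean} and Cauchy--Schwarz,
\begin{equation}\label{wt}
\biggl|\sum_{k=1}^n\omega_kx_k\biggr|+\sum_{k=1}^nk^{s-2}\abs{r_k}
\le C_L\sqrt{Y_s(n)X_s(2Ln)}+\frac{CY_s(n)}{\ln L}.
\end{equation}
Note that (i) implies $\sZ_n=O(n)$, since $s\ge-1$.

\smallskip
\noindent\underline{(i) and (ii) imply (iii).} By \eqref{wt},
$\sum k^{s-2}\abs{r_k}<\infty$. By Kronecker's lemma,
\[
n^{s-1}\abs{r_n}\le Cn^{s-\sigma}(Y_\sigma(n)+X_\sigma(8n))\to0.
\]
So \eqref{parts} converges as $n\to\infty$, by dominated convergence. Since
$\sum\omega_k\zeta_k$ and $\sum\omega_ke_k$ converge, so does
$\sum\omega_k\ln a_k$. For $s=0$, the relation $r_n/n\to0$ identifies the limit.

\smallskip
\noindent\underline{(i) and (iii) imply (ii).} We have $\omega_k\ge k^s/2$ for
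$k\le n/2$. So \eqref{wt}, with $L=4$ and $2n$ in place of $n$, gives
$X_s(n)\le C\sqrt{X_s(16n)}$. If $X_s(n)\to\infty$, then
$X_s(16n)/X_s(n)\to\infty$. This is impossible, since $X_s$ grows at most
polynomially by \eqref{lin}.

\smallskip
\noindent\underline{(ii) and (iii) imply (i).} By (ii), $\sE_n=o(n)$. Apply
\eqref{parts} with $-s$ in place of $s$ to the sequence $k^s\ln a_k$, whose
second partial sums are $O(k)$ by (iii). This gives $\sum_{k\le n}\sA_k=O(n^2)$.
By Corollary~\ref{C3.3}, $\sZ_n=O(n)$. Thus \eqref{wt} holds, and
\[
Y_s(n)\le C_L\sqrt{Y_s(2n)}+\frac{CY_s(2n)}{\ln L}
\]
for every integer $L\ge4$. If $Y_s(n)\to\infty$, then $Y_s(2n)/Y_s(n)\to\infty$,
which again contradicts polynomial growth.
\end{proof}

Condition \eqref{WB} comes from a two-sided estimate on the tail of $\sE_n$.

\begin{theorem}\label{T5.1}
Let $\calE_0(J)<\infty$ and $\calR(n)=\sum_{k=1}^n(\calE_0(J)-\sE_k)$. With
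constants depending only on $\|J\|$,
\[
1+\calR(n)\asymp1+\sum_j\min(n\kappa_j,\ell_j).
\]
\end{theorem}

\begin{proof}
For a set $\Lambda$ of indices, let $\kappa(\Lambda)=\sum_{j\in\Lambda}\kappa_j$,
and let $W(\Lambda)$ be the sum of $g_{jk}$ over ordered pairs $j\ne k$ in
$\Lambda$. Then
\begin{equation}\label{gibbs}
\tau(t)=\sum_{\Lambda\text{ finite}}e^{2t\kappa(\Lambda)-W(\Lambda)}
\prod_{j\in\Lambda}\mu_j,
\end{equation}
and $\calR=\calR(n)=n\calE_0-F(n)+F(0)$. Keeping only the term with
$\Lambda=\{j:\ell_j<n\kappa_j\}$ gives
$\calR\le\frac12+\sum\min(n\kappa_j,\ell_j)$.

For the converse, normalize the terms in \eqref{gibbs} to be the law of a random
set $\Lambda$. Let $p_j(t)$ be the probability that $j\in\Lambda$. Then
\[
\calE_0-F'(t)=\sum_j\kappa_j(1-p_j(t)),\qquad
\frac{p_j(t)}{1-p_j(t)}\le\mu_je^{2t\kappa_j},
\]
the latter by comparing $\Lambda$ with $\Lambda\setminus\{j\}$. So
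$p_j(t)\le\frac12$ when $2t\kappa_j\le\ln(1/\mu_j)$. Integrating over
$0\le t\le n$ gives
\begin{equation}\label{mass}
\sum_j\min\bigl(n\kappa_j,\ln(1/\mu_j)\bigr)\le4\calR.
\end{equation}

Now fix $t=n$. The mean of $e^{W(\Lambda)-2n\kappa(\Lambda)}$ is
$\prod(1+\mu_j)/\tau(n)\le e^{1-2F(n)}$. By Jensen's inequality, the mean of
$W(\Lambda)$ is at most $1+2\calR$. Let $\Lambda_0=\{j:p_j(n)>\frac34\}$. Any two
of its elements both lie in $\Lambda$ with probability at least $\frac12$. Hence
\[
W(\Lambda_0)\le2+4\calR,\qquad
n\kappa(\Lambda_0^c)\le4n(\calE_0-F'(n))\le4\calR.
\]
Let $\Lambda_1$ be the set of $j\in\Lambda_0$ with
\begin{equation}\label{good}
n\kappa_j\ge\max\biggl(1,\sum_{k\in\Lambda_0\setminus\{j\}}g_{jk}\biggr).
\end{equation}
At most two $j\in\Lambda_0$ have $n\kappa_j<1$, since each of these has
$\mu_j>3e^{-2}$. Therefore
\begin{equation}\label{prune}
n\kappa(\Lambda_1^c)+W(\Lambda_1)\le C(1+\calR).
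\end{equation}
By \eqref{mass} and \eqref{prune}, it remains to show that for each
$k\notin\Lambda_1$,
\begin{equation}\label{cross}
\sum_{j\in\Lambda_1}\min(n\kappa_j,g_{jk})\le Cn\kappa_k.
\end{equation}

Write $z_j=\tanh(y_j/2)$ and $g(d)=\ln\coth(d/2)$. Then
$g_{jk}=g(\abs{y_j-y_k})$, and $e^dg(d)$ decreases to $2$ as $d\to\infty$. Also
$\kappa_j=g(\abs{y_j})\asymp e^{-\abs{y_j}}$, because $J$ is bounded. Consider
those $j\in\Lambda_1$ with $y_j$ on a given side of $y_k$. Let $i$ be the nearest
one, and put $d=\abs{y_i-y_k}$. For the others, $g_{jk}\le e^{-d}g_{ji}$, so by
\eqref{good} they contribute at most $e^{-d}n\kappa_i$. The term $j=i$ is at most
$n\kappa_i\min(1,g(d))\le Ce^{-d}n\kappa_i$. Since $e^{-d}\kappa_i\le C\kappa_k$,
\eqref{cross} follows.
\end{proof}

To finish the proof of Theorem~\ref{T4}, let $0<s<1$. Then (ii) implies
$\calE_0(J)<\infty$. We have $\calR(n)=\sum_k\min(k-1,n)e_k$, and
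$\sum_nn^{s-2}\min(n,y)\asymp y^s$ for $y\ge1$. Thus (ii) is equivalent to
$\sum n^{s-2}\calR(n)<\infty$. Since $\ell_j\ge\kappa_j$ for all but finitely
many $j$, Theorem~\ref{T5.1} shows that this is equivalent to \eqref{WB}.

\smallskip
Three examples show the limits of Theorem~\ref{T4}. In each, $\nu_\out=0$ and
$\alpha_{2k}=0$, so (ii) holds and
$a_k^2=(1-\alpha_{2k-3})(1+\alpha_{2k-1})$ by \eqref{norm}.
\begin{enumerate}
\item For $J_0$, $\alpha_{2k-1}=-1/(k+1)$. So (iii) holds and (i) fails for every
$s\ge1$.
\item Let $s=1$ and $\alpha_{2k-1}=1/((k+1)\ln(k+2))$. Then (i) holds, but
$\sum_{k\le n}k\ln a_k=-\frac12\sum_{k\le n}\alpha_{2k-1}+O(1)\to-\infty$.
\item Let $0<s<1$. Take $\alpha_{2k-1}=k^{-s}$ for $k=2,4,8,\dots$, and zero
otherwise. Then (i) holds, but $k^s\ln a_k$ does not tend to zero.
\end{enumerate}

\section{Coulomb Perturbations and a Counterexample}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(a)}]
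Let $c>0$ be such that $\abs{a_k-1}+\abs{b_k}\le c/k$ for large $k$. We will show
that
\begin{equation}\label{goal}
\limsup_{n\to\infty}\,(\sS_{2n}-\sS_n)\le Cc,
\end{equation}
with $C$ independent of $c$. Both assertions then follow from
Theorem~\ref{T2}(a),(b).

We first count eigenvalues. If $u$ vanishes on a long enough initial segment,
then
\[
\langle u,(2-J)u\rangle\ge\tfrac12\sum_k\abs{u_{k+1}-u_k}^2
-\sum_k\frac{3c}k\abs{u_k}^2.
\]
Require also that $u$ vanish at the sites $k_l=\lfloor l^2/(54c)\rfloor$ for
$l\le M$. For large $l$, we have $k_{l+1}-k_l\le l/(18c)$, and
$3c/k\le162c^2/l^2$ for $k>k_l$. Poincar\'e's inequality on each block gives
$\langle u,Ju\rangle\le(2+162c^2M^{-2})\|u\|^2$. The same argument works at $-2$,
and $\kappa(x)^2\le\abs x-2$ for $\abs x>2$. So at most $Cc/\theta+O(1)$
eigenvalues have $\kappa>\theta$. Each has $q_n$-mass at most one. Taking
$\theta=\sqrt{c/n}$ in Lemma~\ref{L2.1}(iii), we get
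\begin{equation}\label{Nc}
(1+N(n))^2\le Ccn+o(n).
\end{equation}
By \eqref{lin} and Corollary~\ref{C3.3}, $\sZ_n=O(n)$.

Let $n=2^l$. The Hundertmark--Simon bound \cite{HS} states that
$\sum_j(E_j^2-4)^{1/2}\le\sum_k(\abs{b_k}+4\abs{a_k-1})$. Applied to $\tilde J$
in \eqref{block}, it gives $\sT_{8n}-\sT_{n/4}\le Cc+o(1)$. By \eqref{TE},
\[
\sE_{4n}-\sE_{n/2}\le Cc+o(1)+CR_{8n}(L)/n.
\]
Next, $\sZ_{2n}-\sZ_n$ is at most the mean of $\sZ_k$ over $2n<k\le4n$ minus its
mean over $n/2<k\le n$. By \eqref{mean}, it obeys a bound of the same form.

Put $y_l=2^{-l/2}Y_{1/2}(2^l)$. We have
$R_n(L)\le2h_n^2/\ln L+(1+N(Ln))^2\ln L$. So Lemma~\ref{L2.2} and \eqref{Nc} give
\begin{equation}\label{boot}
\sS_{2^{l+1}}-\sS_{2^l}\le C_Lc+o(1)+\frac{C}{\ln L}\,y_{l+3}.
\end{equation}
Fix $L$ so that $C/\ln L\le1/100$. By definition,
$y_{l+1}\le2^{-1/2}y_l+\sZ_{2^{l+1}}-\sZ_{2^l}$. Since $y_l=O(2^l)$, the numbers
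$y_l^*=\sup_{j\ge0}4^{-j}y_{l+j}$ are finite, and $y_{l+3}^*\le16y_{l+1}^*$. Thus
\[
y_{l+1}^*\le2^{-1/2}y_l^*+C_Lc+o(1)+\tfrac{16}{100}\,y_{l+1}^*.
\]
Since $2^{-1/2}<\frac{84}{100}$, we get $\limsup y_l^*\le Cc$. Now \eqref{boot}
gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}{\rm(b)}]
Let $k_i$ be rapidly increasing integers, chosen below, with
$\theta_i=i/k_i\downarrow0$. Put $m_i=2^ik_i$ and $n_i=m_ik_i$. Let
\[
I_i=\{x:2/\cosh\theta_i<\abs x\le2\},\qquad
w_i=\exp(-2n_i\theta_i\chi_{I_i}),\qquad w=\prod_{i\ge1}w_i.
\]
Let $T_m$ be the Chebyshev polynomial with $T_m(\cos\xi)=\cos m\xi$. For each
$i$, add to $w\,d\rho$ a mass $e^{-k_i}$ at each of the $k_i$ points $x>2$ where
$T_{m_i}(x/2)=1+l/k_i$, $1\le l\le k_i$. Normalize the result to get $\nu$. The
points added at stage $i$ have $\kappa\le2/m_i$. So $\calE_0(J)\le2$ and
$\sigma_\ess(J)=[-2,2]$.

Fix $i$ and drop it as a subscript. Consider the $k$-dimensional subspace of
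$\calP_{2n}$ consisting of
\[
p(x)=T_n(\tfrac x2\cosh\theta)\,f(T_m(\tfrac x2)),\qquad\deg f<k.
\]
On $[-2,2]$, we have $\abs p^2w\le\max_{[-1,1]}\abs f^2$. For $x>2$, the first
factor of $p$ is at least $\frac12e^{n\theta}$. By Lagrange interpolation,
$\max_{[-1,1]}\abs f\le(6e)^k\max_l\abs{f(1+l/k)}$. So on this subspace,
$\|p\|_{\nu_\out}^2\ge e^{2n\theta-Ck}\|p\|_{\nu_\inn}^2$. By min-max,
\[
\ln\frac{D_{2n}(\nu)}{D_{2n}(\nu_\inn)}\ge k(2n\theta-Ck)=(2i-C2^{-i})n.
\]
By \eqref{norm}, $\sZ_j\ge-\ln\|P_j^\inn\|_{\nu_\inn}-\frac12\ln2$. Hence
$\sum_{j=0}^{2n_i}\sd_j\ge(i-C)n_i$, and $\limsup\sd_n=\infty$.

It remains to choose the $k_i$. The number $\frac12e^{-2\sZ_n}$ is the least
squared norm of a monic polynomial of degree $2n$ for the lift of $\nu_\inn$ to
the circle. This defines $\sZ_n$ for unnormalized measures too. It decreases when
the measure increases, and it is continuous in the moments. Since
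$\rho(I_i)\le\theta_i$ and $n_i\theta_i^2=2^ii^2$, the measure
$w_1\cdots w_i\,d\rho$ has
\[
\sZ_n\le B_i:=\sum_{l\le i}2^ll^2
\]
for all $n$, however the $k_l$ are chosen. Pick increasing integers $M_i$ with
$\phi_n\ge B_{i+1}$ for $n\ge M_i$. Given $k_1,\dots,k_i$, take $k_{i+1}$ so
large that deleting $I_{i+1}$ from $w_1\cdots w_i\,d\rho$ raises $\sZ_{M_i}$ by at
most one. Off $I_{i+1}$ we have $w=w_1\cdots w_i$. So for $M_{i-1}\le n\le M_i$,
the measure $\nu$ has $\sZ_n\le B_i+C\le\phi_n+C$.
\end{proof}

\end{document}
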